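\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}
\newcommand{\ot}{\otimes}\newcommand{\La}{\Lambda}\newcommand{\De}{\Delta}
\newcommand{\Str}{\operatorname{Str}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}\newcommand{\Spinc}{\mathrm{Spin}^c}

\begin{document}

\title{Sutured Kuperberg invariants beyond Reidemeister torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Kuperberg invariants of balanced sutured 3-manifolds are classical. Let $H$ be a finite dimensional involutive complex Hopf superalgebra with two-sided integrals, twisted by any group of automorphisms. Either its invariant is a twisted Reidemeister torsion times the order of a cohomology group, or it distinguishes two sutured handlebodies with the same twisted torsions and the same sutured Floer homology in all finite covers. Likewise, either it is a sum of twisted torsions, or it is not a homotopy invariant. When $H$ is graded, two fixed pairs of genus three handlebodies decide both alternatives, and the first alternative also separates polynomial time from $\#P$-hardness.
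\end{abstract}

\maketitle

\section{Introduction}

Kuperberg \cite{Kup} obtained an invariant of closed 3-manifolds from an involutive Hopf algebra by reading a Heegaard diagram as a contraction of structure tensors. L\'opez Neumann \cite{LN1,LN2} extended this to balanced sutured manifolds $(M,\gamma)$ and to Hopf superalgebras, with a twisting by a representation of $\pi_1(M)$. Exterior algebras give the twisted Reidemeister torsions of $(M,R_-)$. The abelian torsion among these is the Euler characteristic of sutured Floer homology \cite{FJR}.

He asked in \cite{LN1} whether other Hopf superalgebras see more than torsion, and whether Floer homology could be extended to categorify their invariants. In the introduction of \cite{LN2} he judged it unlikely that an involutive Hopf superalgebra would give anything new. We answer the first question by a classification, which goes against that expectation. Apart from a factor counting cohomology classes, torsion is the only Kuperberg invariant that is determined by torsions and Floer homology. In the graded case it is also the only one that can be computed efficiently, unless all of $\#P$ can.

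\subsection{Main results}

Throughout, $H$ is a finite dimensional involutive Hopf superalgebra over $\C$ with a two-sided cointegral and a two-sided integral. We fix a group $G$, possibly trivial, acting on $H$ by automorphisms. This is the setting of \cite{LN2}, and it contains the main example of \cite{LN1}. We write $I_H^\rho(M,\gamma)$ for the invariant twisted by $\rho:\pi_1(M)\to G$. We write $\tau(M;V)$ for the torsion of $(M,R_-)$ with coefficients in a flat bundle $V$. Both are normalized by a $\Spinc$ structure and a homology orientation, which we omit from the notation.

In Section \ref{sec:top} we construct pairs of sutured handlebodies that we call \emph{twins}. Twins come with an isomorphism of fundamental groups and an identification of $\Spinc$ structures and homology orientations, under which:
\begin{itemize}
\item the based chain complexes of $(M,R_-)$ over $\Z[\pi_1(M)]$ agree, as do those of $(M,R_+)$, so all twisted torsions agree;
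\item corresponding finite covers have the same sutured Floer homology, with its $\Spinc$ and $\Z/2$ gradings.
\end{itemize}
For the special twins that we call \emph{$\alpha$-twins}, the two pairs $(M,R_-)$ are moreover simple homotopy equivalent. Invariants of twins are always compared through these identifications.

\begin{Theorem}\label{thm:1}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There are a finite abelian group $A$ and a vector space $V$, both with $G$-actions, such that for all $(M,\gamma,\rho)$
\[I_H^\rho(M,\gamma)=|H^1(M,R_-;A_\rho)|\cdot\tau(M;V_\rho).\]
\item[(b)] For some $\rho$, the invariant $I_H^\rho$ distinguishes a pair of twins.
\end{enumerate}
\end{Theorem}

Now let $\Gamma$ be a finite group with a $G$-action. Let $H^1(M,R_-;\Gamma_\rho)$ be the set of isomorphism classes of flat $\Gamma\rtimes G$-bundles on $M$ that lift $\rho$ and are identified over $R_-$ with the obvious lift. For abelian $\Gamma$ this is twisted cohomology.

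\begin{Theorem}\label{thm:2}
Exactly one of the following holds.
\begin{enumerate}
\item[(a)] There are a finite group $\Gamma$ with a $G$-action and a representation $V$ of $\Gamma\rtimes G$, with $\det|_\Gamma=1$, such that for all $(M,\gamma,\rho)$
\[I_H^\rho(M,\gamma)=\sum_{\sigma\in H^1(M,R_-;\Gamma_\rho)}\tau(M;V_\sigma).\]
\item[(b)] For some $\rho$, the invariant $I_H^\rho$ distinguishes a pair of $\alpha$-twins. In particular it is not an invariant of the simple homotopy type of $(M,R_-)$.
\end{enumerate}
\end{Theorem}

The criterion is algebraic. We attach to $(H,G)$ a Hopf superalgebra $H'$, its \emph{reduction}, with the same invariants. Case (a) of Theorem \ref{thm:2} occurs when $H'$ is cocommutative, and case (a) of Theorem \ref{thm:1} when $H'$ is also commutative.

Following \cite{LN2}, call $H$ \emph{graded} if it has an $\N$-grading $H=\bigoplus H_n$ that refines the parity. This includes all semisimple complex Hopf algebras, placed in degree zero. The group $G=\C^\times$ acts on $H_n$ by $t^n$, and the twisted invariants are the values of a polynomial $I_H(M,\gamma)\in\C[H_1(M)]$. In this case no reduction is needed, and the twins do not depend on $H$.

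\begin{Theorem}\label{thm:3}
There are twins $M_1,M_1'$ and $\alpha$-twins $M_2,M_2'$, all of genus three, such that for every graded $H$:
\begin{enumerate}
\item $I_H(M_1)=I_H(M_1')$ if and only if $H$ is commutative;
\item $I_H(M_2)=I_H(M_2')$ if and only if $H$ is cocommutative.
\end{enumerate}
If both equalities hold, then $H\cong\C A\ot\La(V)$ for a finite abelian group $A$, and
\[I_H(M,\gamma)=|H^1(M,R_-;A)|\cdot\prod_i\psi_{n_i}(\tau).\]
Here the $n_i$ are the degrees of a homogeneous basis of $V$, $\tau\in\Z[H_1(M)]$ is the abelian torsion, and $\psi_n$ is induced by $h\mapsto h^n$.
\end{Theorem}

\begin{Theorem}\label{thm:4}
Let $H$ be graded and defined over a number field. Consider the problem of computing $I_H^\rho(M,\gamma)$ for $\rho=2^\phi$, from a Heegaard diagram and a class $\phi\in H^1(M;\Z)$ written in unary. If $H\cong\C A\ot\La(V)$, the problem is solvable in polynomial time. Otherwise it is $\#P$-hard, already for sutured handlebodies.
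\end{Theorem}

For instance, the Borel subalgebra of quantum $\mathfrak{sl}(2|1)$ with two odd simple roots is involutive, and it falls on the non-classical side of all four theorems (Corollary \ref{cor:sl21}).

These results have limits. They concern all sutured manifolds, and the classification may differ if one only allows closed manifolds or knots in $S^3$. We do not treat the relative integrals of \cite{LN1} in full generality, and we prove the complexity dichotomy only for graded $H$. Finally, we show that sutured Floer homology determines no further Kuperberg invariants, but this does not exclude a categorification by a different homology theory.

\subsection{Comparison to previous works}

The papers \cite{LN1,LN2} show that exterior algebras give torsion, and Theorems \ref{thm:1} and \ref{thm:3} are a converse. The translation between Hopf tensor networks and Heegaard diagrams is due to Kuperberg \cite{Kup}. Our reduction follows Meir's method of studying an algebraic structure through the category of its networks modulo negligible morphisms \cite{Me1,Me2}. Killing the Floer differential by puncturing every region of a diagram is a standard device, and sutured manifolds built from plane bipartite graphs are studied in \cite{JKR}. What we add is the observation that, for punctured diagrams, torsion and Floer homology forget the order of the crossings along the curves. A Kuperberg invariant forgets it only in the presence of commutativity.

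On the complexity side, Kuperberg and Samperton \cite{KS} proved hardness for counting homomorphisms to non-abelian simple groups. Bridges and Samperton \cite{BS} and Galindo \cite{Ga} obtained dichotomies for semisimple TQFTs by reduction from weighted counting problems. Galindo's theorem treats closed manifolds, and through \cite{BW} it covers semisimple $H$. The new case of Theorem \ref{thm:4} is the non-semisimple one. We include a short argument for the semisimple case because we need it for $H_0$.

\subsection{Structure of the paper}

Section \ref{sec:alg} contains the algebra, including the reduction. Twins are constructed in Section \ref{sec:top}. In Section \ref{sec:inv} we recall the invariant, show that every closed network is the invariant of a sutured handlebody, and compute the cocommutative case. Theorems \ref{thm:1}, \ref{thm:2} and \ref{thm:3} are proved in Section \ref{sec:proof}. Theorem \ref{thm:4} and two corollaries are in Section \ref{sec:cx}.

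\section{Algebraic preliminaries}\label{sec:alg}

\subsection{Hopf superalgebras}

We denote the structure maps of $H$ by $m,\eta,\De,\epsilon,S$, and leave Koszul signs implicit. Let $\iota$ be the cointegral and $\mu$ the integral, with $\mu(\iota)=1$. The even operator $P=\iota\circ\mu$ is an idempotent of rank one. Its supertrace is $s=(-1)^{|\iota|}$. We write $\Str_1$ for the partial supertrace over the first tensor factor.

We use Kostant's theorem \cite{Ko} in the following form. A finite dimensional cocommutative Hopf superalgebra over $\C$ is a semidirect product $\C\Gamma\ltimes\La(V)$. Here $\Gamma$ is its group of group-likes and $V$ is its space of primitive elements, which is purely odd.

\begin{lemma}\label{lem:wire}
The operator $W=\Str_1(\De\circ P\circ m):H\to H$ equals $sS$.
\end{lemma}

\begin{proof}
Since $\iota$ is a cointegral,
\[\iota_{(1)}x\ot\iota_{(2)}=\De(\iota x_{(1)})\,(1\ot S(x_{(2)}))=\iota_{(1)}\ot\iota_{(2)}S(x).\]
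Applying $\mu$ to the first factor gives $\mu(\iota)\ot S(x)$. So if $L=\C\iota$, cutting the loop of $W$ at $P$ produces the endomorphism $\id_L\ot S$ of $L\ot H$. Its partial supertrace over $L$ is $sS$.
\end{proof}

\subsection{Networks and the reduction}

A \emph{network} is a tensor network with oriented wires whose nodes are $m,\eta,\De,\epsilon,S,P$ or elements of $G$. Oriented cycles are allowed and are evaluated by supertraces. Let $\mathcal N(a,b)$ be the span of the maps $H^{\ot a}\to H^{\ot b}$ given by networks. An element $f\in\mathcal N(a,b)$ is \emph{negligible} if $\Str(f\circ h)=0$ for all $h\in\mathcal N(b,a)$.

\begin{proposition}\label{prop:red}
There is a Hopf superalgebra $H'$ with a $G$-action, satisfying our standing assumptions with the same sign $s$, such that:
\begin{enumerate}
\item every closed network has the same value for $H$ and for $H'$;
\item a linear combination of networks vanishes for $H'$ if and only if it is negligible for $H$.
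\end{enumerate}
\end{proposition}

\begin{proof}
Take the category whose objects are tensor words in $H$ and $H^*$ and whose morphisms are the linear maps spanned by networks. Let $\mathcal C$ be its additive Karoubi envelope. It is rigid and symmetric, its morphism spaces are finite dimensional, and the endomorphisms of the unit are $\C$. Since $\mathcal C$ is a subcategory of super vector spaces, nilpotent endomorphisms have trace zero, and every object is killed by a Schur functor.

The first of these two properties implies that the quotient $\overline{\mathcal C}$ by negligible morphisms is a semisimple tensor category \cite{AK}, \cite[Theorem 2.6]{EO}. The second passes to $\overline{\mathcal C}$. By Deligne's theorem \cite{De}, there is therefore a faithful symmetric tensor functor $F$ from $\overline{\mathcal C}$ to finite dimensional super vector spaces.

Put $H'=F(H)$. The Hopf axioms, the relation $S^2=\id$ and the axioms of the $G$-action are identities between networks, so they hold for $H'$. The symmetry acts by $s$ on the tensor square of the image of the idempotent $F(P)$, and $\Str F(P)=s$. So this image is a line of the same parity as $\iota$. The identities $m(P\ot\id)=P\ot\epsilon$ and $m(\id\ot P)=\epsilon\ot P$, together with their duals, now show that $F(P)=\iota'\circ\mu'$. Here $\iota'$ is a two-sided cointegral, $\mu'$ is a two-sided integral, and $\mu'(\iota')=1$. Property (1) holds because $F$ is a linear symmetric tensor functor, and (2) because it is faithful.
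\end{proof}

We call $H'$ the \emph{reduction} of $(H,G)$.

\subsection{Graded Hopf superalgebras}\label{sub:graded}

Let $H$ be graded. We write $t$ for the automorphism acting on $H_k$ by $t^k$. It is polynomial in $t$, and its value at $t=0$ is the projection $e_0$ onto $H_0$.

The degree zero part $H_0$ is an ordinary involutive Hopf algebra, so it is semisimple and cosemisimple \cite{LR}. Put $n=\dim H_0$, and let $\ell\in H_0$ be its cointegral with $\epsilon(\ell)=1$. The regular character of $H_0^*$ equals $n\ell$ \cite{LR}, that is,
\begin{equation}\label{eq:ell}
\Str_1(\De\circ e_0)=n\ell .
\end{equation}
For $w\in H_0$ put $\ad_w(y)=w_{(1)}yS(w_{(2)})$. The operator $\ad_\ell$ is a degree preserving projection of $H$ onto the centralizer of $H_0$.

\begin{lemma}\label{lem:central}
If $H_0$ is central in $H$, then $H$ is commutative.
\end{lemma}

\begin{proof}
The projection $e_0$ exhibits $H$ as a biproduct $R\#H_0$, where $R$ is a connected graded Hopf algebra in Yetter--Drinfeld supermodules over $H_0$ \cite{Ra}. The action of $H_0$ on $R$ is the adjoint action, which is trivial by hypothesis. So $R$ is a Hopf superalgebra in the usual sense, and $H=R\ot H_0$ as an algebra. It remains to see that $R$ is an exterior algebra.

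Let $J$ be the augmentation ideal of $R^*$, which is nilpotent. The local Hopf superalgebra $\bigoplus_k J^k/J^{k+1}$ is generated by the primitive subspace $J/J^2$, so it is cocommutative. By Kostant's theorem it is $\La(J/J^2)$. Hence $\dim R=2^{\dim J/J^2}$. The space $U$ of primitives of $R$ is dual to $J/J^2$, and it generates a cocommutative Hopf subalgebra, which is $\La(U)$ by the same theorem. Comparing dimensions gives $R=\La(U)$.
\end{proof}

The dual $H^*$ is again graded and satisfies our assumptions. Reversing all wires turns a closed network for $H^*$ into a closed network for $H$ with the same value, exchanging $m$ with $\De$.

\section{Sutured manifolds and Heegaard diagrams}\label{sec:top}

\subsection{Labelled diagrams}

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a Heegaard diagram of a connected balanced sutured manifold $(M,\gamma)$ \cite{Ju}. We take the curves $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$ to be oriented and based. Then each crossing $x$ has a sign, and the crossings on each curve are linearly ordered.

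View $\rho:\pi_1(M)\to G$ as a flat bundle, and trivialize it over the compressing disc of each curve. A crossing $x\in\alpha_i\cap\beta_j$ then gets a \emph{label} $g_x\in G$, the transition from the first trivialization to the second. We call the diagram \emph{normalized} if it has a distinguished multipoint made of positive crossings $x_i\in\alpha_i\cap\beta_i$ with $g_{x_i}=1$. This can always be arranged by an isotopy and a choice of trivializations. A normalized diagram determines a $\Spinc$ structure, through its multipoint, and a homology orientation, through the numbering and orientation of the curves \cite{FJR}.

\subsection{Twins}

\begin{definition}
A \emph{ribbon diagram} $D$ consists of:
\begin{itemize}
\item a connected bipartite graph $B$ with vertices $\alpha_1,\dots,\alpha_d$ and $\beta_1,\dots,\beta_d$;
\item a sign on each edge, and a distinguished positive edge $x_i$ from $\alpha_i$ to $\beta_i$ for each $i$;
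\item a linear order on the edges at each vertex.
\end{itemize}
\end{definition}

Take an oriented based circle for each vertex, and let the circles cross once for each edge, in the prescribed orders. The signs determine an oriented thickening $\Sigma_D$ of the union of the circles. This is a balanced Heegaard diagram in which every region meets $\partial\Sigma_D$. We denote its sutured manifold by $M_D$.

\begin{definition}
We call $M_D$ and $M_{D'}$ \emph{twins} if $D$ and $D'$ differ only in the orders at the vertices. They are \emph{$\alpha$-twins} if they differ only in the orders at the vertices $\alpha_i$.
\end{definition}

\begin{proposition}\label{prop:twins}
Let $D$ be a ribbon diagram with graph $B$.
\begin{enumerate}
\item $M_D$ is a handlebody, canonically homotopy equivalent to $B$. Every labelling of the edges by elements of $G$ comes from a flat bundle on $M_D$.
\item The based chain complexes of $(M_D,R_\pm)$ over $\Z[\pi_1(B)]$ depend only on the signed graph $B$.
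\item $SFH(M_D)$ is freely generated by the perfect matchings of $B$. Its $\Spinc$ and $\Z/2$ gradings depend only on the signed graph $B$.
\item Corresponding finite covers of twins are twins.
\item The simple homotopy type of $(M_D,R_-)$ does not depend on the orders at the $\alpha_i$. That of $(M_D,R_+)$ does not depend on the orders at the $\beta_j$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The manifold $M_D$ is obtained from the handlebody $\Sigma_D\times[0,1]$ by attaching 2-handles along the curves $\alpha_i\times\{0\}$ and $\beta_j\times\{1\}$. For each curve, choose a proper arc of $\Sigma_D$ that meets it once and misses the other curves, with all these arcs disjoint. The products of the arcs with $[0,1]$ are discs that cancel the 2-handles, so $M_D$ is a handlebody.

Up to homotopy, $M_D$ is a union of discs, one for each curve, meeting at the crossings. Shrinking each disc to the cone on its crossings gives $B$. A labelling is a system of transition maps between these discs, so it defines a flat bundle.

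(2) The pair $(M_D,R_-)$ has a 1-handle for each $\alpha_i$ and a 2-handle for each $\beta_j$. In the universal cover, the boundary map counts signed intersections between lifts of the curves. It is therefore the signed adjacency matrix of the universal cover of $B$. The complex of $(M_D,R_+)$ is the dual one.

(3) The generators of the Floer complex are the multipoints, which are the perfect matchings. Every region meets the boundary, so the diagram is admissible and the differential is zero. By \cite[Lemma 4.7]{Ju}, the difference between the $\Spinc$ structures of two generators is dual to a cycle running between them along the $\alpha$ and $\beta$ curves. Under (1) this cycle is the difference of the two matchings in $H_1(B)$. The $\Z/2$ grading of a matching is the sign of its permutation times the signs of its edges \cite{FJR}.

(4) The cover of $M_D$ corresponding to a cover of $B$ is given by that covering graph, with the lifted signs and orders.

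(5) The surface $R_-$ is obtained by compressing $\Sigma_D$ along the $\alpha_i$. It retracts to a graph with two vertices $\alpha_i^\pm$ for each $i$, one for each side of $\alpha_i$, and one edge for each arc of $\boldsymbol\beta\setminus\boldsymbol\alpha$. To obtain $M_D$, add an edge from $\alpha_i^-$ to $\alpha_i^+$ for each $i$, and a 2-cell along each $\beta_j$. This CW pair is determined by the signs and the orders at the $\beta_j$. The resulting homotopy equivalences respect the identifications of (1). They are simple because the Whitehead group of a free group vanishes. The case of $R_+$ is symmetric.
\end{proof}

We identify the $\Spinc$ structures and homology orientations of twins by matching those determined by their ribbon diagrams. Proposition \ref{prop:twins} then gives all the properties of twins stated in the introduction.

\section{The invariant}\label{sec:inv}

\subsection{The tensor of a diagram}

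Given a normalized labelled diagram $D$, define $\Phi:H^{\ot d}\to H^{\ot d}$ in three steps.
\begin{enumerate}
\item Comultiply the $i$-th factor into one leg for each crossing of $\alpha_i$, in order.
\item Apply $g_x$ to the leg of a positive crossing $x$, and $Sg_x$ to the leg of a negative one.
\item Multiply the legs along each $\beta_j$, in order.
\end{enumerate}
Define the scalar $Z_H(D)$ by $P^{\ot d}\Phi P^{\ot d}=Z_H(D)P^{\ot d}$. Equivalently,
\begin{equation}\label{eq:Z}
Z_H(D)=s^d\Str(P^{\ot d}\Phi).
\end{equation}
This is the invariant $I_H^\rho(M,\gamma)$ of \cite{LN2}, for the $\Spinc$ structure and homology orientation determined by $D$. The Fox calculus coefficients used there are the labels $g_x$ for a particular choice of trivializations. By \eqref{eq:Z} and Proposition \ref{prop:red}, $H$ and its reduction have the same invariants.

For $H=\La(V)$, the map $\Phi$ is the endomorphism of $\La(V^d)$ induced by the block matrix with entries $\sum_{x\in\alpha_i\cap\beta_j}\operatorname{sign}(x)g_x$. Hence
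\begin{equation}\label{eq:tau}
Z_{\La(V)}(D)=\det\Big(\sum_{x\in\alpha_i\cap\beta_j}\operatorname{sign}(x)\,g_x\Big)_{j,i}=\tau(M;V_\rho).
\end{equation}
This is the normalized twisted torsion \cite[Theorem 2]{LN2}; equation \eqref{eq:tau} also fixes our convention about dual representations.

\subsection{Networks are diagrams}

\begin{proposition}\label{prop:net}
To each connected closed network $N$ with $p$ nodes of type $P$ one can associate, in polynomial time, a normalized labelled ribbon diagram $D(N)$ such that $Z_H(D(N))$ is $s^p$ times the value of $N$. Replacing one node $m$ by $m^{\op}$ changes only the order at one vertex $\beta_j$. Replacing one node $\De$ by $\De^{\op}$ changes only the order at one vertex $\alpha_i$.
\end{proposition}

\begin{proof}
Insert the node $1\in G$ if needed, so that every wire runs from a node to a node. Replace each wire $w$ by $SW$, which is $s$ times the identity by Lemma \ref{lem:wire}.

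The operator $W$ on $w$ consists of a product, a copy of $P$ and a coproduct. We regard the product as a vertex $\beta_w$ and the coproduct as a vertex $\alpha_w$. The loop of $W$ is a positive edge $x_w$ with label $1$, and it comes first at both vertices. The nodes of $N$ are now absorbed as follows. Labels are $1$ unless stated.
\begin{itemize}
\item A node $m$ with inputs $u,v$ and output $w$ gives negative edges $e_u,e_v$ from $\alpha_u,\alpha_v$ to $\beta_w$. The order at $\beta_w$ is $(x_w,e_u,e_v)$.
\item A node $\De$ with input $u$ and outputs $v,w$ gives negative edges $e_v,e_w$ from $\alpha_u$ to $\beta_v,\beta_w$. Since $\De S=(S\ot S)\De^{\op}$, the order at $\alpha_u$ is $(x_u,e_w,e_v)$.
\item A node $g\in G$ gives a negative edge labelled $g$. A node $S$ gives a positive edge. The nodes $\eta$ and $\epsilon$ give no edge.
\item A node $P$ with input $u$ and output $w$ gives two new vertices $\beta_P$ and $\alpha_P$, a negative edge from $\alpha_u$ to $\beta_P$, and a positive edge from $\alpha_P$ to $\beta_w$. We also join $\alpha_P$ to $\beta_P$ by a positive edge $x_P$ and a negative edge, placed first and second at both vertices. By the antipode axiom these two edges do not change the value.
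\end{itemize}
The result is the network $\Str(P^{\ot d}\Phi)$ of a ribbon diagram, normalized by the edges $x_w$ and $x_P$. The number of wires is $d-p$, so \eqref{eq:Z} gives the stated sign. The last two assertions are read off from the first two items.
\end{proof}

\subsection{The cocommutative case}

\begin{proposition}\label{prop:cocomm}
Let $H=\C\Gamma\ltimes\La(V)$. Then $\det|_\Gamma=1$, and the formula of Theorem \ref{thm:2}(a) holds. If $H$ is also commutative, the formula of Theorem \ref{thm:1}(a) holds with $A=\Gamma$.
\end{proposition}

\begin{proof}
The group $G$ preserves group-likes and primitives, so $V$ is a representation of $\Gamma\rtimes G$. Let $v$ span the top exterior power of $V$. The left cointegral is $\iota=\sum_{c\in\Gamma}cv$, and it is two-sided exactly when $\det|_\Gamma=1$. The integral extracts the coefficient of $v$.

Expand the cointegral on each $\alpha_i$. This writes $Z_H(D)$ as a sum over $(c_1,\dots,c_d)\in\Gamma^d$. In each term, the leg at a crossing $x\in\alpha_i$ is $c_iy_x$, where the $y_x$ are the legs of the iterated coproduct of $v$.

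Consider a curve $\beta_j$ with crossings $z_1,\dots,z_l$, where $z_k\in\alpha_{i_k}$ has sign $\varepsilon_k$. Put
\[p_0=1,\qquad p_k=p_{k-1}\,g_{z_k}(c_{i_k})^{\varepsilon_k}\in\Gamma .\]
Define $h_{z_k}\in\Gamma\rtimes G$ to be $p_kg_{z_k}$ if $\varepsilon_k=1$, and $p_{k-1}g_{z_k}$ if $\varepsilon_k=-1$. Moving all group-likes to the right, the product along $\beta_j$ becomes
\[\Big(\prod_{k=1}^l S^{(1-\varepsilon_k)/2}(h_{z_k}y_{z_k})\Big)\,p_l .\]
Therefore the term vanishes unless $p_l=1$ for every $j$. When this holds, the term is the contraction for $\La(V)$ with labels $h_x$.

To interpret the sum, cut the obvious $\Gamma\rtimes G$-lift of $\rho$ along the disc bounded by $\alpha_i$, and reglue it by $c_i$. The lower compression body is built from $R_-$ with 1-handles only. So this gives each lift of $\rho$ on it, identified with the obvious lift over $R_-$, exactly once. The holonomy along $\beta_j$ is $p_l$. Thus the surviving terms are indexed by $\sigma\in H^1(M,R_-;\Gamma_\rho)$.

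The $h_x$ are the labels of $\sigma$, when the disc of $\alpha_i$ is trivialized from the side that positive crossings enter. On the distinguished multipoint they lie in $\Gamma$ and so have determinant one. By \eqref{eq:tau}, the term of $\sigma$ is $\tau(M;V_\sigma)$.

If $H$ is commutative, then $\Gamma$ is abelian and acts trivially on $V$. So $V_\sigma=V_\rho$ for all $\sigma$.
\end{proof}

\section{Proof of the classification}\label{sec:proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If the reduction $H'$ is cocommutative, then Kostant's theorem and Proposition \ref{prop:cocomm} give (a).

Otherwise $\De-\De^{\op}$ is not negligible, by Proposition \ref{prop:red}. By linearity there is a single network $h$ with $\Str(h\De)\ne\Str(h\De^{\op})$. Discard the connected components that do not contain this node $\De$, since they contribute the same non-zero factor to both sides. Proposition \ref{prop:net} turns the two remaining networks into $\alpha$-twins with the same labels and different invariants. This is (b).

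The two cases exclude each other. Indeed, the right hand side of (a) is the invariant of $\C\Gamma\ltimes\La(V)$, and for a cocommutative Hopf superalgebra $\Phi$ does not depend on the orders along the $\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
If $H'$ is commutative and cocommutative, Proposition \ref{prop:cocomm} gives (a). Otherwise one of $m-m^{\op}$ and $\De-\De^{\op}$ is not negligible, and the previous argument produces twins as in (b). Both factors in (a) are computed from the based chain complex of $(M,R_-)$. So they agree on twins, and the two cases exclude each other.
\end{proof}

\subsection{The graded case}

Let $D_1$ be the ribbon diagram with positive edges $x_1,x_2,u$, negative edges $y_1,y_2,v$, and orders
\[\alpha_1=(x_1,y_1),\quad \alpha_2=(x_2,y_2,u,v),\quad \beta_1=(x_1,u,y_1,v),\quad \beta_2=(x_2,y_2).\]
Let $D_1'$ be the same, except that $\beta_1=(x_1,y_1,u,v)$. Let $D_2$ and $D_2'$ be obtained from $D_1$ and $D_1'$ by exchanging the letters $\alpha$ and $\beta$. Put $M_k=M_{D_k}$ and $M_k'=M_{D_k'}$.

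Each graph has four vertices and six edges, so these are handlebodies of genus three. Each has sutured Floer homology $\Z^4$.

\begin{proof}[Proof of Theorem \ref{thm:3}]
If $H$ is commutative, then $\Phi$ does not depend on the orders along the $\beta_j$, so $I_H(M_1)=I_H(M_1')$.

For the converse, label $y_1$ by $t$, label $y_2$ by $t'$, and label the other edges by $1$. Apply Lemma \ref{lem:wire} to the loops formed by $x_1$ and by $x_2$. With $w=\Str_1(\De\circ t')\in H_0$, we obtain
\[Z_H(D_1)=\Str(t\circ\ad_w),\qquad Z_H(D_1')=\epsilon(w)\Str(t).\]
The second formula uses the antipode axiom, since $u$ and $v$ are now adjacent on both curves.

Suppose that these two polynomials in $t,t'$ are equal, and set $t'=0$. By \eqref{eq:ell} we then have $w=n\ell$. The coefficient of $t^k$ gives
\[(-1)^k\operatorname{rank}(\ad_\ell|_{H_k})=(-1)^k\dim H_k\quad\text{for all }k.\]
So the projection $\ad_\ell$ is the identity, which means that $H_0$ is central. By Lemma \ref{lem:central}, $H$ is commutative. This proves (1).

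Reversing wires gives $Z_H(D_2)=Z_{H^*}(D_1)$ and $Z_H(D_2')=Z_{H^*}(D_1')$. So (2) is (1) for $H^*$.

If $H$ is commutative and cocommutative, Kostant's theorem gives $H\cong\C A\ot\La(V)$ with $V$ a graded subspace. The product formula follows from Proposition \ref{prop:cocomm}.
\end{proof}

\section{The complexity of the invariant}\label{sec:cx}

\subsection{Proof of Theorem \ref{thm:4}}

The input is a normalized diagram whose labels are integer powers of $2$, with exponents in unary. If $H\cong\C A\ot\La(V)$, the invariant is given by Theorem \ref{thm:3}. The determinant \eqref{eq:tau} and the order of $H^1(M,R_-;A)$ can both be computed in polynomial time, the latter by a Smith normal form.

For hardness we use the theorem of Bulatov and Grohe \cite{BG}. Let $Q$ be a symmetric matrix with positive real algebraic entries and rank at least two. Then it is $\#P$-hard, under polynomial time Turing reductions, to compute for a graph $X$ the sum
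\[Z_Q(X)=\sum_{c}\ \prod_{\{p,q\}\in E(X)}Q_{c(p),c(q)}.\]
Here $c$ runs over the maps from the vertices of $X$ to the index set of $Q$.

By Proposition \ref{prop:net}, an oracle for our problem on handlebodies evaluates any closed network whose labels are powers of $2$. We may also allow nodes $e_0$, by interpolation. Replace all of them by the same $t$. The value becomes a polynomial in $t$, of degree linear in the size of the network, whose constant term is the value we want. It is recovered from the values at $t=1,2,4,\dots$. By \eqref{eq:ell} we may then use $\ell$ as a node. We may also use the regular character $\lambda(x)=\Str(y\mapsto x\,e_0(y))$ of $H_0$.

Assume that $H$ is not of the form $\C A\ot\La(V)$. Networks for $H^*$ are networks for $H$, so we are free to replace $H$ by $H^*$. If $H_0$ or $H_0^*$ is not commutative, we are then in Case 1 below. Otherwise $H_0=\C A$ with $A$ abelian. One of $H$ and $H^*$ is not commutative, so by Lemma \ref{lem:central} we are in Case 2.

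\medskip
\noindent\emph{Case 1: $H_0$ is not commutative.} Let $V_i$ be the simple $H_0$-modules, with $V_1$ trivial. Let $d_i$ be their dimensions, $\chi_i$ their characters and $f_i$ the corresponding central idempotents.

For $x\in H_0$, the element $\ad_\ell(x)$ is central and has the same characters as $x$. So it acts on $V_i$ by $\chi_i(x)/d_i$. Equivalently, $\ell_{(1)}\ot S(\ell_{(2)})$ acts on $V_i\ot V_i$ as $1/d_i$ times the flip. It follows that
\[z=\ad_\ell(\ell_{(1)})\,S(\ell_{(2)})=\sum_i d_i^{-2}f_i .\]
Let $N_{ij}^k$ be the multiplicity of $V_k$ in $V_i\ot V_j^*$. Then
\[E=(\ad_\ell\ot\ad_\ell S)\De(z)=\sum_{i,j}Q_{ij}\,f_i\ot f_j,\qquad Q_{ij}=\frac1{d_id_j}\sum_k\frac{N_{ij}^k}{d_k}.\]
The matrix $Q$ is positive, and it is symmetric because $(V_i\ot V_j^*)^*\cong V_j\ot V_i^*$. Choose $j$ with $d_j>1$. Then
\[Q_{11}Q_{jj}-Q_{1j}^2\ \ge\ d_j^{-2}-d_j^{-4}>0,\]
so $Q$ has rank at least two.

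Given $X$, place $E$ on each edge. At each vertex of degree $k$ place the functional $x_1\ot\dots\ot x_k\mapsto\lambda(zx_1\cdots x_k)$. Since $\lambda(zf_i)=1$, this network has value $Z_Q(X)$.

\medskip
\noindent\emph{Case 2: $H_0=\C A$ with $A$ abelian, and $H_0$ is not central.} For $a\in A$ put
\[f(a)=\Str(t\circ\ad_a)=\sum_k(-t)^k\tr(\ad_a|_{H_k}).\]
For real $t$ we have $f(a^{-1})=\overline{f(a)}$, because $a$ has finite order. Also $f(a)\to|A|$ as $t\to0$.

Choose a non-central $a$, and let $k\geq1$ be the first degree in which $\ad_a$ is not the identity. Then
\[|f(1)|^2-|f(a)|^2=2|A|(-t)^k\big(\dim H_k-\operatorname{Re}\tr(\ad_a|_{H_k})\big)+O(t^{k+1}),\]
and the bracket is positive. Fix $t=2^{-j}$ so small that $f$ vanishes nowhere on $A$ and $|f(a)|\ne|f(1)|$. The matrix
\[Q_{bc}=f(bc^{-1})f(cb^{-1})=|f(bc^{-1})|^2\qquad(b,c\in A)\]
is positive and symmetric. Its principal minor on $\{1,a\}$ is $|f(1)|^4-|f(a)|^4\neq0$.

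Since $b$ and $c$ are group-like, the functional $b\ot c\mapsto Q_{bc}$ is given by a network. Place it on each edge of $X$. At each vertex of degree $k$ place $\sum_{b\in A}b^{\ot k}$, which is the iterated coproduct of $n\ell$. This network has value $Z_Q(X)$.

\medskip
In both cases the network has size linear in that of $X$, so the problem is $\#P$-hard. \qed

\subsection{Corollaries}

Let $q$ be a root of unity of odd order $r\ge3$. Let $U$ be generated by commuting group-likes $K_1,K_2$ of order $r$ and by odd elements $X_1,X_2$ of degree one, with $\De(X_i)=K_i\ot X_i+X_i\ot1$. The relations are
\[K_iX_i=X_iK_i,\quad K_iX_j=qX_jK_i\ (i\ne j),\quad X_i^2=0,\quad Y^r=0,\]
where $Y=X_1X_2+qX_2X_1$. This is the Borel subalgebra of small quantum $\mathfrak{sl}(2|1)$ for a system of two odd simple roots. It has dimension $4r^3$, with basis $X_2^aY^bX_1^cK_1^iK_2^j$ for $a,c\in\{0,1\}$ and $0\le b,i,j<r$; see \cite{AA}.

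\begin{corollary}\label{cor:sl21}
The polynomial $I_U$ is not determined by twisted Reidemeister torsions and sutured Floer homology. It is not an invariant of the simple homotopy type of $(M,R_-)$, nor of that of $(M,R_+)$. Computing it is $\#P$-hard.
\end{corollary}

\begin{proof}
Since $K_i$ commutes with $X_i$, we have $S^2(X_i)=X_i$, so $U$ is involutive. The top element $X_2Y^{r-1}X_1$ has degree $r$ in each $X_i$. So the group-likes act and coact trivially on it, and the cointegral and integral are two-sided. Finally, $U$ is neither commutative nor cocommutative. Apply Theorems \ref{thm:3} and \ref{thm:4}, together with Proposition \ref{prop:twins}(5).
\end{proof}

\begin{corollary}
Let $H$ be graded. Suppose that $I_H$ is the graded Euler characteristic of a homology theory whose value on a sutured manifold is determined by the graded sutured Floer complexes of that manifold and of its finite covers. Then $H\cong\C A\ot\La(V)$.
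\end{corollary}

\begin{proof}
By Proposition \ref{prop:twins}, such a theory agrees on twins. Apply Theorem \ref{thm:3}.
\end{proof}

\end{document}
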